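\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\mathrm{Im}\,}

\title{Inherited duality defects in all affine ADE quiver SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-invertible duality and triality defects of all $\mN=2$ affine ADE quiver SCFTs, and the adjoint masses that preserve them. The defects of the $\widehat E_{6,7,8}$ quivers are automorphisms of del Pezzo surfaces, which we list with their spectra. For $\widehat D_n$ we find a new infinite series. We solve the problem with non-vanishing global mass in closed form. For vanishing global mass, we give a necessary and sufficient condition on the compound Du Val moduli space for a defect to be inherited, and we apply it to all the toric $L^{a,b,a}$ theories.
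\end{abstract}

\section{Introduction}

Once symmetries are identified with topological operators \cite{GKSW}, a duality that fixes the couplings of a theory counts as a symmetry. If the duality changes the global form of the gauge group, it has to be combined with a discrete gauging, and the resulting defect has no inverse. The basic four-dimensional examples are the duality and triality defects of $\mN=4$ super Yang--Mills (SYM) at $\tau=i$ and $\tau=\omega=e^{2\pi i/3}$ \cite{KOZ,Choi}.

Similar defects exist in class $\mathcal S$ \cite{classS} and on D3-branes at Calabi--Yau cones \cite{Heckman}. They were also found in \cite{Carta} on a one-dimensional slice of the conformal manifold of a family of theories that includes the $\widehat D_4$ and $\widehat E_n$ quivers. It was shown in \cite{Damia} that such defects can survive a mass deformation, in which case the infrared theory inherits them.

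The closest work to ours is that of Argurio, Collinucci, Mancani, Meynet, Mol and Tatitscheff \cite{ACMMMT}. Building on \cite{HRW,Damia}, they constructed defects of the $\widehat A_{n-1}$ and $\widehat D_n$ quivers from symmetric configurations of punctures. They counted the defect-preserving adjoint masses with zero global mass, and proved that a solution with non-zero global mass exists. Three questions were left open. The $\widehat E_n$ quivers have no known class $\mathcal S$ description, and their defects were not determined. No formula was found for the number of solutions with non-zero global mass. Finally, it was asked whether the defect-preserving deformations have a geometric characterization, and how they are related to the toric ones. We answer all three.

In section \ref{sec:N2} we classify the defects for every ADE type. The duality group proposed for $\widehat E_n$ in \cite{ACMMMT} is supplied by the exact solutions of \cite{KMV,NP}, so the task is to find its fixed points. For $\widehat E_n$ we do this with del Pezzo surfaces, and find defects that multiply the masses by phases of order as large as 15 and 20. For $\widehat D_n$ we find self-dual loci beyond those of \cite{ACMMMT}. Section \ref{sec:mass} derives the action on the masses from field theory, and section \ref{sec:moduli} recalls the infrared moduli spaces.

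Section \ref{sec:result} contains the main results. The preserved masses with non-zero global mass span a space whose dimension is that of the self-dual locus plus one, and they are all given by \eqref{eq:general}. For zero global mass, the moduli space is a family of Du Val surfaces over a line with coordinate $u$. It inherits a duality ($q=4$) or triality ($q=3$) defect if and only if it is symmetric under $u\to e^{2\pi i/q}u$ or satisfies one of the conditions in table \ref{tab:IR}. The longer proofs are in the appendices.

We take two physical inputs from the literature: the duality group \eqref{eq:group}, and the action of its $\SL(2,\Z)$ subgroup on line operators. The classification is complete within this group, modulo symmetries that are present at all couplings. We neither use nor prove that the flows end at interacting fixed points.

\section{Dualities and defects of the $\mN=2$ quivers}\label{sec:N2}

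\subsection{Couplings and duality group}

Let $\fg$ be a simply laced simple Lie algebra of rank $r$. We write $R$ for its roots, $Q$ and $P$ for its root and weight lattices, $W$ for its Weyl group, and $\fh=Q\otimes\C$. The affine quiver has gauge group $\prod_{i=0}^r\mathrm{SU}(kn_i)$, where the $n_i$ are the Dynkin labels and $k\geq2$. We trade the couplings for $\tau$ and a vector $p\in\fh$,
\begin{equation}
\tau=\sum_{i=0}^r n_i\tau_i\,,\qquad \tau_i=(\alpha_i,p)\quad(i\geq1)\,.
\end{equation}
These define an elliptic curve $E=\C/(\Z+\tau\Z)$ and a homomorphism $\chi:Q\to E$, $\chi(v)=(v,p)$. Equivalently, they define a flat $\fg$-connection on $E$.

The exact solution depends on the couplings only through the isomorphism class of this flat connection \cite{KMV,NP}; see \cite{Witten,Kapustin} for types $A$ and $D$. Including shifts of the theta angles and relabelings of the quiver, the dualities act as
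\begin{equation}\label{eq:group}
\mD:\ (\tau,p)\longmapsto(\tau',p')=\left(\frac{a\tau+b}{c\tau+d}\,,\ \frac{wp}{c\tau+d}+\ell_1+\ell_2\tau'\right).
\end{equation}
Here $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$, $\ell_{1,2}\in P$, and $w$ lies in the isometry group $\Aut(Q)$. The pairs $(\gamma,w)$ and $(-\gamma,-w)$ give the same map. We may therefore take $w$ in the reflection group
\begin{equation}
W'=W\ \text{ for types $A$ and $E$},\qquad W'=W(B_n)\ \text{ for }D_{n\geq5},\qquad W'=W(F_4)\ \text{ for }D_4,
\end{equation}
since $\Aut(Q)=\pm W'$.

We call a point \emph{regular} if $\chi(\alpha)\neq0$ for every root $\alpha$. The other points are duality images of the degenerations $\tau_i=0$, which in type $A$ are collisions of punctures. We do not count them as part of the conformal manifold.

\subsection{Global variants and defects}

A global variant is a Lagrangian subgroup of the group $\Z_k\times\Z_k$ of line charges. The subgroup $\SL(2,\Z)$ acts on these charges as it does in $\mN=4$ SYM \cite{Heckman,Carta,ACMMMT}. The other generators in \eqref{eq:group} fix every variant, as we now show.

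In a 1-form background $B$ on a spin manifold, node $i$ has fractional instanton number $-n_i\int\mathcal P(B)/2k$, where $\mathcal P$ is the Pontryagin square. A translation by $\ell_1$ shifts the theta angles with $\sum n_i\delta\tau_i=0$. It produces no phase, and so acts trivially on the charges. Translations by $\ell_2$ are conjugate to these under $S$. Finally, $w$ commutes with $\SL(2,\Z)$, so it acts on $\Z_k\times\Z_k$ as a scalar and preserves every subgroup.

Suppose that $\mD$ fixes a regular point and that $\gamma\neq\pm1$. Composing with the topological manipulation that undoes $\gamma$ gives a \emph{defect}, which is non-invertible in every variant that $\gamma$ moves \cite{Choi}. We may take $\tau=i$ or $\tau=\omega$, and we set $\zeta=c\tau+d$. A \emph{duality} defect has $\zeta=\pm i$. A \emph{triality} defect has $\zeta=\pm\omega,\pm\omega^2$, which includes the hexality defects of \cite{ACMMMT}. We label the two cases by $q=4$ and $q=3$.

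Given $\gamma$ and $w$, translations $\ell_{1,2}$ for which $\mD$ fixes $p$ exist exactly when
\begin{equation}\label{eq:fixed}
\chi(wv)=\bar\zeta\,\chi(v)\qquad\text{for all }v\in Q\,.
\end{equation}
The fixed locus of $\mD$ is then the affine space $p+\ker(w-\zeta)$. We denote its dimension by
\begin{equation}
N=\dim\ker(w-\zeta)\,.
\end{equation}
We must find the regular solutions of \eqref{eq:fixed}. We list them up to inversion, $(\zeta,w)\to(\bar\zeta,w^{-1})$, and describe $w$ by its characteristic polynomial. The $e$-th cyclotomic polynomial is written $\Phi_e$.

\subsection{Defects of the $\widehat A_{n-1}$ and $\widehat D_n$ quivers}\label{sec:AD}

For $\widehat A_{n-1}$, a regular $\chi$ is a set of $n$ distinct points of $E$ up to translation. Equation \eqref{eq:fixed} says that an affine rotation permutes them. A rotation has a fixed point, which we take as origin, and we recover the configurations of \cite{ACMMMT}. For rotations of order 4, 3 and 6 respectively, the cycle types of $w$ are
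\begin{equation}\label{eq:cycles}
4^N\,2^{\leq1}\,1^{\leq2}\,,\qquad 3^N\,1^{\leq3}\,,\qquad 6^N\,3^{\leq1}\,2^{\leq1}\,1^{\leq1}\,.
\end{equation}

For $\widehat D_n$, the lattice $Q$ has index two in $\Z^n$. Extend $\chi$ to $\Z^n$ and set $p_a=\chi(e_a)$. The extension is unique up to a common shift of the $p_a$ by a 2-torsion point. Regularity means that the $p_a$ are distinct on the pillowcase $E/\pm1$.

Let $w$ be a signed permutation. The homomorphism $\chi\circ w-\bar\zeta\chi$ vanishes on $Q$ if and only if it takes a common value $c\in E[2]$ on all the $e_a$. Hence \eqref{eq:fixed} says that
\begin{equation}
\varrho(z)=\bar\zeta z+c
\end{equation}
permutes the punctures up to sign. Changing the extension shifts $c$ by an element of $(1-\bar\zeta)E[2]$. This group is all of $E[2]$ for $\bar\zeta=\omega$, but it is only $\{0,\frac{1+i}2\}$ for $\bar\zeta=i$. So there are three maps $\varrho$ to consider.

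An orbit of length $l$ on the pillowcase with $\varrho^l(p_a)=\pm p_a$ contributes $x^l\mp1$ to the characteristic polynomial. At a corner both signs are allowed. Each $\varrho$ is a rotation of the sphere $E/\pm1$, so it has exactly two short orbits, its fixed points. This gives table \ref{tab:D}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
$\varrho(z)$ & generic orbit & \multicolumn{3}{l}{special orbits}\\
\midrule
$\omega z$ & $x^3-1$ & $\{0\}$: $x\pm1$ & $\{\frac{1-\omega}3\}$: $x-1$ & $E[2]\setminus\{0\}$: $x^3+1$\\
$iz$ & $x^2+1$ & $\{0\}$: $x\pm1$ & $\{\frac{1+i}2\}$: $x\pm1$ & $\{\frac12,\frac i2\}$: $x^2-1$\\
$iz+\frac12$ & $x^4-1$ & $\{\frac{1+i}4\}$: $x-1$ & $\{\frac{1-i}4\}$: $x+1$ & $E[2]$: $x^4+1$\\
\bottomrule
\end{tabular}
\caption{Defects of $\widehat D_n$. A configuration consists of $N$ generic orbits and any subset of the special ones. The orbits in the last column, taken with the opposite sign, count as generic.}\label{tab:D}
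\end{table}

The first two rows are the configurations of \cite{ACMMMT}, and the third is new. Its shift by $\frac12$ is a translation by a spinor weight, which changes the theta angles of two external nodes by $\pm2\pi$. The third row gives new self-dual points for every $n\geq4$ with $n\not\equiv3\bmod4$. To see this, choose a coordinate $\xi$ on the pillowcase with the corners at $\xi^4=1$. The third map is $\xi\to\pm i\xi$, while the maps of the second kind are $\xi\to\pm1/\xi$. A generic union of orbits $\xi^4=\text{const}$ is not invariant under the latter.

For $\widehat D_4$, the elements of $W(F_4)$ that are not conjugate to signed permutations are those that permute the three 8-dimensional representations cyclically. We show in appendix \ref{app:D4} that the ones which occur are
\begin{equation}\label{eq:D4}
\zeta=i:\ \ \Phi_1\Phi_2\Phi_3,\ \Phi_1\Phi_2\Phi_6,\ \Phi_{12}\,;\qquad
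\zeta=\omega:\ \ \Phi_3^2,\ \Phi_1^2\Phi_3,\ \Phi_1\Phi_2\Phi_6,\ \Phi_6^2,\ \Phi_{12}\,.
\end{equation}

\subsection{Defects of the $\widehat E_r$ quivers}\label{sec:E}

For $r=6,7,8$, a regular $\chi$ is the period point of a smooth del Pezzo surface $Y$ of degree $9-r$ containing $E$ as an anticanonical curve \cite{Torelli}. The solutions of \eqref{eq:fixed} are the automorphisms $g$ of the pair $(Y,E)$ that multiply the holomorphic 1-form of $E$ by $\zeta$, and $w$ is the action $g^*$ on $Q=K_Y^\perp$. Automorphisms of del Pezzo surfaces are well studied \cite{DI}. We also need the invariant curve and $\zeta$, so we give a direct derivation in appendix \ref{app:E}. The result is as follows.

The surface is a hypersurface of degree $h=3,4,6$ in coordinates $(x,y,z,t)$ of weights $(1,1,1,1)$, $(1,2,1,1)$ and $(2,3,1,1)$ respectively. The curve $E$ lies at $t=0$. One can always arrange that
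\begin{equation}\label{eq:normal}
Y:\ F=f(x,y,z)+\sum_{j=0}^r s_jM_j=0\,,\qquad g=\mathrm{diag}(g_0,\lambda)\,,
\end{equation}
with $f$, $g_0$ and the monomials $M_j$ taken from table \ref{tab:forms}. Define phases $\epsilon_j$ by $g^*(M_j/f)=\epsilon_j\,M_j/f$. Invariance of $Y$ allows $s_j\neq0$ only if $\epsilon_j=1$. The eigenvalues of $w$ are
\begin{equation}\label{eq:spec}
\mathrm{spec}(w)=\{\zeta\epsilon_0,\dots,\zeta\epsilon_r\}\quad\text{with one copy of $\zeta$ removed.}
\end{equation}
The family \eqref{eq:normal} contains a smooth surface exactly for the values of $\lambda$ in table \ref{tab:E}. Every defect of an $\widehat E_r$ quiver therefore appears in that table, up to conjugation and inversion, and every row is realized.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
case & $\zeta$ & $f$ & $g_0$ & $M_j$ (first line) and $\epsilon_j$ (second line)\\
\midrule
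6a & $i$ & $x^3+xz^2-y^2z$ & $(-1,i,1)$ & $t^3,\ xt^2,\ yt^2,\ zt^2,\ xyt,\ xzt,\ z^2t$\\
&&&& $-\lambda^3,\ \lambda^2,\ -i\lambda^2,\ -\lambda^2,\ i\lambda,\ \lambda,\ -\lambda$\\[3pt]
6b & $\omega$ & $x^3+y^3+z^3$ & $(\omega,1,1)$ & $t^3,\ xt^2,\ yt^2,\ zt^2,\ xyt,\ xzt,\ yzt$\\
&&&& $\lambda^3,\ \omega\lambda^2,\ \lambda^2,\ \lambda^2,\ \omega\lambda,\ \omega\lambda,\ \lambda$\\[3pt]
6c & $\omega$ & $x^2y+y^2z+z^2x$ & $(1,\omega^2,\omega)$ & $t^3,\ xt^2,\ yt^2,\ zt^2,\ x^2t,\ y^2t,\ z^2t$\\
&&&& $\omega\lambda^3,\ \omega\lambda^2,\ \lambda^2,\ \omega^2\lambda^2,\ \omega\lambda,\ \omega^2\lambda,\ \lambda$\\[3pt]
6d & $-\omega$ & $x^3+z^3-y^2z$ & $(\omega,-1,1)$ & $t^3,\ xt^2,\ yt^2,\ zt^2,\ xyt,\ xzt,\ z^2t$\\
&&&& $\lambda^3,\ \omega\lambda^2,\ -\lambda^2,\ \lambda^2,\ -\omega\lambda,\ \omega\lambda,\ \lambda$\\
\midrule
7a & $i$ & $x^3z+xz^3-y^2$ & $(-1,i,1)$ & $t^4,\ xt^3,\ zt^3,\ x^2t^2,\ xzt^2,\ z^2t^2,\ x^3t,\ z^3t$\\
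&&&& $-\lambda^4,\ \lambda^3,\ -\lambda^3,\ -\lambda^2,\ \lambda^2,\ -\lambda^2,\ \lambda,\ -\lambda$\\[3pt]
7b & $i$ & $x^4+z^4-y^2$ & $(i,1,1)$ & $t^4,\ xt^3,\ zt^3,\ x^2t^2,\ xzt^2,\ z^2t^2,\ x^2zt,\ xz^2t$\\
&&&& $\lambda^4,\ i\lambda^3,\ \lambda^3,\ -\lambda^2,\ i\lambda^2,\ \lambda^2,\ -\lambda,\ i\lambda$\\[3pt]
7c & $\omega$ & $x^3z+z^4-y^2$ & $(\omega,1,1)$ & $t^4,\ xt^3,\ zt^3,\ x^2t^2,\ xzt^2,\ z^2t^2,\ xz^2t,\ z^3t$\\
&&&& $\lambda^4,\ \omega\lambda^3,\ \lambda^3,\ \omega^2\lambda^2,\ \omega\lambda^2,\ \lambda^2,\ \omega\lambda,\ \lambda$\\
\midrule
8a & $i$ & $x^3+xz^4-y^2$ & $(-1,i,1)$ & $z^{6-l}t^l\ (1\leq l\leq6),\quad xz^{4-l}t^l\ (2\leq l\leq4)$\\
&&&& $-\lambda^l,\quad\lambda^l$\\[3pt]
8b & $\omega$ & $x^3+z^6-y^2$ & $(\omega,1,1)$ & $z^{6-l}t^l\ (2\leq l\leq6),\quad xz^{4-l}t^l\ (1\leq l\leq4)$\\
&&&& $\lambda^l,\quad\omega\lambda^l$\\
\bottomrule
\end{tabular}
\caption{Normal forms. The digit in the label of each case is the rank $r$.}\label{tab:forms}
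\end{table}

\begin{table}[p]
\centering\small
\begin{tabular}{llllcl}
\toprule
case & $\lambda$ & allowed monomials & char.\ polynomial of $w$ & $N$ & $R_w$\\
\midrule
6a & $-1$ & $t^3,xt^2,z^2t$ & $\Phi_1^2\Phi_4^2$ & 2 & $D_4$\\
 & $-i$ & $zt^2,xyt$ & $\Phi_1^2\Phi_2^2\Phi_4$ & 1 & $A_3+A_1$\\
 & $\lambda^2=i$ & $yt^2$ & $\Phi_1\Phi_2\Phi_8$ & 0 & $D_5$\\
 & $-\omega,-\omega^2$ & $t^3$ & $\Phi_3\Phi_{12}$ & 0 &\\
6b & $1$ & $t^3,yt^2,zt^2,yzt$ & $\Phi_3^3$ & 3 & $E_6$\\
 & $\omega^2$ & $t^3,xyt,xzt$ & $\Phi_1^2\Phi_3^2$ & 2 & $2A_2$\\
 & $\omega$ & $t^3,xt^2$ & $\Phi_1^4\Phi_3$ & 1 & $A_2$\\
 & $-1$ & $yt^2,zt^2$ & $\Phi_3\Phi_6^2$ & 1 &\\
 & $-\omega$ & $xt^2$ & $\Phi_1^2\Phi_2^2\Phi_6$ & 0 &\\
6c & $\lambda^3=\omega^2$ & $t^3$ & $\Phi_9$ & 0 & $E_6$\\
6d & $1$ & $t^3,zt^2,z^2t$ & $\Phi_3\Phi_6^2$ & 2 &\\
 & $\omega$ & $t^3,xt^2$ & $\Phi_1^2\Phi_2^2\Phi_6$ & 1 &\\
 & $\omega^2$ & $t^3,xzt$ & $\Phi_2^2\Phi_3\Phi_6$ & 1 &\\
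 & $-\omega$ & $xt^2$ & $\Phi_1^2\Phi_2^2\Phi_3$ & 0 &\\
 & $\pm i$ & $yt^2$ & $\Phi_3\Phi_{12}$ & 0 &\\
\midrule
7a & $\lambda^2=i$ & $t^4$ & $\Phi_1^2\Phi_2\Phi_8$ & 0 & $D_5$\\
 & $\lambda^2=-i$ & $t^4$ & $\Phi_1\Phi_2^2\Phi_8$ & 0 & $D_5+A_1$\\
7b & $i$ & $t^4,xt^3,x^2t^2$ & $\Phi_1^3\Phi_4^2$ & 2 & $D_4$\\
 & $-1$ & $t^4,z^2t^2,x^2zt$ & $\Phi_1^2\Phi_2\Phi_4^2$ & 2 & $D_4+A_1$\\
 & $-i$ & $t^4,x^2t^2,xz^2t$ & $\Phi_1\Phi_2^2\Phi_4^2$ & 2 & $D_6$\\
 & $1$ & $t^4,zt^3,z^2t^2$ & $\Phi_2^3\Phi_4^2$ & 2 & $E_7$\\
 & $\omega,\omega^2$ & $zt^3$ & $\Phi_2\Phi_6\Phi_{12}$ & 0 &\\
 & $i\omega,i\omega^2$ & $xt^3$ & $\Phi_1\Phi_3\Phi_{12}$ & 0 &\\
7c & $1$ & $t^4,zt^3,z^2t^2,z^3t$ & $\Phi_1\Phi_3^3$ & 3 & $E_6$\\
 & $\omega^2$ & $zt^3,x^2t^2,xz^2t$ & $\Phi_1^3\Phi_3^2$ & 2 & $2A_2$\\
 & $-1$ & $t^4,z^2t^2$ & $\Phi_1\Phi_3\Phi_6^2$ & 1 &\\
 & $\pm i$ & $t^4$ & $\Phi_2\Phi_6\Phi_{12}$ & 0 &\\
 & $\lambda^3=\omega^2$ & $xt^3$ & $\Phi_1\Phi_9$ & 0 & $E_6$\\
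\midrule
8a & $-1$ & $z^5t,z^3t^3,zt^5,xz^2t^2,xt^4$ & $\Phi_4^4$ & 4 & $E_8$\\
 & $i$ & $z^4t^2,t^6,xt^4$ & $\Phi_1^3\Phi_2\Phi_4^2$ & 2 & $D_4+A_1$\\
 & $-i$ & $z^4t^2,t^6,xt^4$ & $\Phi_1\Phi_2^3\Phi_4^2$ & 2 & $E_7$\\
 & $i\omega,i\omega^2$ & $t^6$ & $\Phi_1\Phi_2\Phi_3\Phi_{12}$ & 0 &\\
 & $-i\omega,-i\omega^2$ & $t^6$ & $\Phi_1\Phi_2\Phi_6\Phi_{12}$ & 0 &\\
 & order 10 & $zt^5$ & $\Phi_{20}$ & 0 &\\
8b & $1$ & $z^4t^2,z^3t^3,z^2t^4,zt^5,t^6$ & $\Phi_3^4$ & 4 & $E_8$\\
 & $\omega^2$ & $z^3t^3,t^6,xz^3t,xt^4$ & $\Phi_1^2\Phi_3^3$ & 3 & $E_6$\\
 & $\omega$ & $z^3t^3,t^6,xz^2t^2$ & $\Phi_1^4\Phi_3^2$ & 2 & $2A_2$\\
 & $-1$ & $z^4t^2,z^2t^4,t^6$ & $\Phi_3^2\Phi_6^2$ & 2 &\\
 & $-\omega$ & $t^6,xz^2t^2$ & $\Phi_1^2\Phi_2^2\Phi_3\Phi_6$ & 1 &\\
 & $-\omega^2$ & $t^6,xt^4$ & $\Phi_1^2\Phi_3\Phi_6^2$ & 1 &\\
 & $\pm i\omega^2$ & $xt^4$ & $\Phi_1\Phi_2\Phi_6\Phi_{12}$ & 0 &\\
 & order 5 & $zt^5$ & $\Phi_{15}$ & 0 &\\
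\bottomrule
\end{tabular}
\caption{The defects of the $\widehat E_{6,7,8}$ quivers. $N$ is the dimension of the self-dual locus. The last column is the set of roots orthogonal to $\ker(w-1)$. It is given when $w$ has prime power order, and is used in appendix \ref{app:IR}.}\label{tab:E}
\end{table}

The formula \eqref{eq:spec} gives a check on the table. Nothing in it forces the eigenvalues to be those of an integer matrix, yet in every row they assemble into cyclotomic polynomials.

\section{Duality action on the masses}\label{sec:mass}

We deform the theory by $\Delta W=\frac12\sum_i m_i\,\mathrm{Tr}\,\phi_i^2$. As for the couplings, we introduce the global mass $m$ and a vector $\mu\in\fh$ by
\begin{equation}
m=\sum_{i=0}^r n_im_i\,,\qquad m_i=(\alpha_i,\mu)\quad(i\geq1)\,.
\end{equation}

The transformation of the masses follows from supersymmetry, in the spirit of \cite{AILS}. The operator $\mathrm{Tr}\,\phi_i^2$ is the primary of the $\mN=2$ chiral multiplet whose top component is conjugate to $\tau_i$. So $\Delta W$ is the primary associated with the tangent vector $\delta\tau_i\propto m_i$. A duality maps top components by the Jacobian of \eqref{eq:group}, and it commutes with the supercharges up to an R-symmetry. It therefore maps the primaries by the same Jacobian, up to a common factor.

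This factor does not affect which masses are eigenvectors. We choose it to be $J=c\tau+d$, which is a phase at a fixed point. Differentiating \eqref{eq:group} gives
\begin{equation}\label{eq:masslaw}
m'=\frac mJ\,,\qquad \mu'=w\mu+\frac mJ\,(\ell_2-c\,wp)\,.
\end{equation}
For $S$ this reads $m_i'=m_i-m\tau_i/\tau$ for $i\geq1$, in agreement with the brane computations of \cite{HRW,ACMMMT}.

The mixing of $m$ and $\mu$ can be removed by a non-holomorphic change of variables. Write $p=\xi_1+\tau\xi_2$ with $\xi_{1,2}$ real. The identities $1/J=a-c\tau'$ and $\tau/J=d\tau'-b$ give
\begin{equation}
\xi_2'=w(d\,\xi_2-c\,\xi_1)+\ell_2=Jw\xi_2+\ell_2-c\,wp\,.
\end{equation}
Hence $m\xi_2$ transforms exactly as $\mu$ does in \eqref{eq:masslaw}. In terms of their difference, the whole duality group acts by
\begin{equation}\label{eq:split}
(m,\nu)\longmapsto\left(\frac mJ\,,\ w\nu\right),\qquad \nu=\mu-m\,\frac{\im p}{\im\tau}\,.
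\end{equation}

\section{Infrared moduli spaces}\label{sec:moduli}

We recall the moduli space of a single probe brane \cite{GNS,CKV,ACMMMT}. The adjoint scalars share an eigenvalue $u$. The F-terms are those of the $\mN=2$ quiver with complex Fayet--Iliopoulos parameters proportional to $um_i$, and their trace imposes $um=0$. For $m\neq0$ the moduli space is the Du Val surface of type $\fg$.

For $m=0$ it is a compound Du Val threefold $X_\mu$, the pullback of the versal deformation of that surface along $u\mapsto u\mu$. The coefficients of its equation are $I_d(\mu)u^d$, where the $I_d$ are basic Weyl invariants of degree $d$ \cite{Slodowy}. The fibers over $u\neq0$ have one Du Val point for each irreducible component of
\begin{equation}
R_\mu=\{\alpha\in R:\ (\alpha,\mu)=0\}\,.
\end{equation}
Thus $R_\mu$ records the curves of singularities of $X_\mu$, and the singularity is isolated exactly when $R_\mu$ is empty. We write $R_\mu\supseteq L$ if the Dynkin diagram of $L$ is obtained from that of $R_\mu$ by deleting nodes.

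For the classical types let $\mu=(t_1,\dots,t_n)$, with $\sum t_a=0$ in type $A$. The threefold is determined by the polynomial
\begin{equation}
\Pi(z)=\prod_a(z-t_a)\ \text{ for }A_{n-1}\,,\qquad \Pi(z)=\prod_a(z-t_a^2)\ \text{ for }D_n\,.
\end{equation}
For example, in type $A$ it is $xy=u^n\,\Pi(z/u)$.

Finally, we define
\begin{equation}
V(q)=\{\mu\in\fh:\ I(\mu)=0\text{ for each basic $W'$-invariant $I$ with }q\nmid\deg I\}\,.
\end{equation}
In types $A$ and $E$, $\mu\in V(q)$ means that the equation of $X_\mu$ is invariant under $u\to e^{2\pi i/q}u$. In type $D$ it means the same up to a diagram automorphism of the Du Val singularity.

\section{Masses that preserve a defect}\label{sec:result}

An overall phase of the masses can be absorbed by an R-symmetry. A mass deformation therefore preserves a defect exactly when it is an eigenvector of $\mD$ \cite{Damia,ACMMMT}. By \eqref{eq:split}, the eigenvalue problem is
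\begin{equation}\label{eq:eigen}
\bar\zeta\,m=\eta\,m\,,\qquad w\nu=\eta\,\nu\,.
\end{equation}
The eigenvalues are $\bar\zeta$ together with the spectrum of $w$. Their multiplicities, for every defect, can be read off from \eqref{eq:cycles}, \eqref{eq:D4} and tables \ref{tab:D} and \ref{tab:E}. In type $A$ one removes the eigenvalue 1 that belongs to the vector $(1,\dots,1)$.

\subsection{Zero global mass}

Here $\nu=\mu$, and we take $\mu\neq0$. We say that $X_\mu$ \emph{inherits} a duality or triality defect if $\mu$ preserves one at some regular value of the parent couplings. In appendix \ref{app:IR} we prove the following criterion.

\begin{itemize}
\item \emph{For every ADE type, $X_\mu$ inherits a duality $(q=4)$ or triality $(q=3)$ defect if and only if $\mu\in V(q)$ or $\mu$ satisfies one of the conditions in the corresponding entry of table \ref{tab:IR}.}
\end{itemize}

\begin{table}[ht]
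\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
$\fg$ & duality & triality\\
\midrule
$A_{n-1}$ & $\Pi=G^4H_1^2H_2$, \ or \ $\Pi=G(z^2)^2H_1(z^2)\,z^c$ with $c\leq2$ & $\Pi=G^3H_3$\\
$D_n$ & $\Pi=z^{2a}H_1^2H_2$, \ or \ $\Pi=G^4H_1\,z^c$ with $c\leq1$ & $\Pi=G^3H_2$\\
$E_6$ & $R_\mu\supseteq D_4$, \ or \ $R_\mu\supseteq A_3+A_1$, \ or \ $R_\mu\supseteq3A_1$ with $I_5=I_9=0$ & $R_\mu\supseteq A_2$\\
$E_7$ & $R_\mu\supseteq D_4$ & $R_\mu\supseteq2A_2$\\
$E_8$ & $R_\mu\supseteq D_4+A_1$ & $R_\mu\supseteq2A_2$\\
\bottomrule
\end{tabular}
\caption{Additional geometries that inherit a defect. $G$ is any monic polynomial, $H_l$ is monic of degree at most $l$, and $a,c\geq0$. For $D_4$ the conditions may be imposed on any $W(F_4)$ image of $\mu$, and the triality entry also includes the vectors fixed by the diagram automorphism of order three.}\label{tab:IR}
\end{table}

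The criterion refers only to the equation of $X_\mu$ and to its singular curves. We now draw its consequences.

\paragraph{Isolated singularities.} If $R_\mu$ is empty, none of the $E$-type conditions in table \ref{tab:IR} holds. In the classical types $\Pi$ has simple roots, and the listed factorizations then force $n\leq3$. Therefore, \emph{for $\fg\neq A_1,A_2,D_4$, an isolated $X_\mu$ inherits a defect of type $q$ if and only if $\mu\in V(q)$.}

\paragraph{Mass deformed $\widehat E_8$ quiver.} The degrees are $2,8,12,14,18,20,24,30$. The isolated moduli spaces that inherit a defect are precisely the isolated members of the families
\begin{align}
\text{duality:}\quad&x^2+y^3+z^5+c_8u^8yz^2+c_{12}u^{12}z^3+c_{20}u^{20}y+c_{24}u^{24}z=0\,,\\
\text{triality:}\quad&x^2+y^3+z^5+c_{12}u^{12}z^3+c_{18}u^{18}z^2+c_{24}u^{24}z+c_{30}u^{30}=0\,.
\end{align}
The defects with polynomials $\Phi_{20}$ and $\Phi_{15}$ each preserve eight lines of masses with $m=0$. On these lines only $I_{20}$, respectively $I_{30}$, can be non-zero. The moduli spaces are $x^2+y^3+z^5+u^{20}y=0$ and $x^2+y^3+z^5+u^{30}=0$.

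\paragraph{Mass deformed $\widehat E_7$ quiver.} By appendix \ref{app:IR}, $V(4)$ is the Weyl orbit of $\ker(w-i)$ for the row of table \ref{tab:E} with $R_w=D_4$. This plane lies in the span of $D_4$. The $E_7$ diagram contains $D_4+A_1$, so the plane is orthogonal to a root. Hence no isolated moduli space of type $E_7$ inherits a duality defect.

\paragraph{Toric moduli spaces.} The threefold $L^{a,b,a}$, with $a,b\geq1$, has $\Pi=(z-t_1)^a(z-t_2)^b$. Both roots are non-zero, since $at_1+bt_2=0$. It never lies in $V(3)$ or $V(4)$, which would require at least three distinct roots.

We turn to table \ref{tab:IR}. The form $G^3H_3$ is possible exactly when the residues of $a$ and $b$ modulo 3 add up to at most 3. The form $G^4H_1^2H_2$ is possible exactly when their residues modulo 4 add up to at most 4. The remaining form is symmetric under $z\to-z$, and is possible exactly when $a=b$. We conclude:
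\begin{itemize}
\item \emph{$L^{a,b,a}$ inherits a duality defect if and only if $a=b$ or $(a\bmod4)+(b\bmod4)\leq4$.}
\item \emph{$L^{a,b,a}$ inherits a triality defect if and only if $a$ and $b$ are not both $2$ modulo $3$.}
\end{itemize}
This contains the conifold and the examples $L^{2,2,2}$, $L^{3,3,3}$ and $L^{2,4,2}$ of \cite{ACMMMT}. By contrast, $L^{2,3,2}$ inherits no duality defect, and $L^{2,11,2}$ inherits neither kind. These negative statements concern inheritance from regular parent couplings. They do not exclude defects of a different origin in the infrared theory, such as those of \cite{Heckman}.

\subsection{Non-zero global mass}

If $m\neq0$, then \eqref{eq:eigen} forces $\eta=\bar\zeta$ and $\nu\in\ker(w-\bar\zeta)$. Since $w$ is real, this kernel is the complex conjugate of $\ker(w-\zeta)$, which is the tangent space to the self-dual locus. Returning to the masses of the nodes, we obtain the complete solution.

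\begin{itemize}
\item \emph{For every defect of every ADE quiver, the preserved masses with $m\neq0$ are}
\begin{equation}\label{eq:general}
m_i=m\,\frac{\im\tau_i}{\im\tau}+\overline{\delta\tau_i}\,,\qquad i=0,\dots,r\,,
\end{equation}
\emph{where $\delta\tau_i$ is any vector tangent to the fixed locus of the defect. They span a space of dimension $N+1$.}
\end{itemize}

In particular, the choice $m_i\propto\im\tau_i$ preserves all the defects present at a given point simultaneously. For the configurations of punctures in section \ref{sec:AD}, $N$ is the number of generic orbits. For $\widehat E_r$, $N+1$ is the number of allowed monomials in table \ref{tab:E}.

The $\widehat A_3$ and $\widehat A_5$ duality defects of \cite{ACMMMT} each have one generic orbit, so the dimension is two, as found there. Their $\widehat D_4$ duality defect with polynomial $\Phi_4^2$ has $N=2$. The two solutions displayed for it therefore lie in a three-dimensional space.

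\appendix

\section{Details on the $\widehat E_r$ defects}\label{app:E}

\paragraph{From fixed points to automorphisms.} We recall the construction of \cite{Torelli}. Let $\Z^{1,r}$ have basis $H,e_1,\dots,e_r$, and set $-K=3H-\sum e_a$. Then $Q=K^\perp$, and $W$ is the group of isometries that fix $K$.

Extend $\chi:Q\to\mathrm{Pic}^0(E)$ to $\tilde\chi:\Z^{1,r}\to\mathrm{Pic}(E)$ with $\deg\tilde\chi(v)=-K\cdot v$. The extension is determined by the point $\tilde\chi(e_1)$, so it is unique up to a unique translation of $E$. Embed $E$ in $\mathbb P^2$ using $\tilde\chi(H)$, and blow up the points $\tilde\chi(e_a)$. The roots are, up to sign,
\begin{equation}
e_a-e_b\,,\qquad H-\textstyle\sum_3e\,,\qquad 2H-\sum_6e\,,\qquad 3H-e_a-\sum_8e\,,
\end{equation}
where $\sum_l$ runs over $l$ distinct indices. So $\chi$ is regular exactly when the points are in general position, that is, when the blow-up $Y$ is a del Pezzo surface. Every pair $(Y,E)$ arises in this way, and $W$ permutes the blow-down structures of $Y$ simply transitively.

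An automorphism of $E$ that multiplies the 1-form by $\zeta$ acts on $\mathrm{Pic}^0(E)$ by pullback as $\bar\zeta$. An automorphism of the pair therefore solves \eqref{eq:fixed} with $w=g^*$. Conversely, given \eqref{eq:fixed}, there is a unique automorphism $g_E$ of $E$ with multiplier $\zeta$ such that $g_E^*\tilde\chi=\tilde\chi\circ w$. It identifies the plane configurations of the two blow-down structures related by $w$, and so extends to $Y$.

\paragraph{Normal forms.} We first classify the triples $(E,L,g_E)$, where $L=-K|_E$ has degree $9-r$. Put the origin $o$ at a fixed point of $g_E$. Then $L=\mathcal O((8-r)o+c)$, where $c$ lies in the group $\mathrm{Fix}(\zeta)$ of fixed points. This group is $\Z_2$, $\Z_3$ and $0$ for $\zeta=i,\omega$ and $-\omega$. Moving the origin and applying $-1$, the triples are classified by $\mathrm{Fix}(\zeta)/(9-r)\mathrm{Fix}(\zeta)$ up to sign.

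There are thus two triples for $(r,\zeta)=(6,\omega)$ and $(7,i)$, and one otherwise. For $r=7,8$ we have $-1\in W$, so $\zeta=-\omega$ is redundant. Table \ref{tab:forms} realizes all the triples. Indeed, if $g_0^*f=\kappa f$, the residue formula for the 1-form gives $\zeta=\det g_0/\kappa$. Cases 6b and 6c differ in the number of distinct eigenvalues of $g_0$, and cases 7a and 7b differ in its order on $(x:z)$.

The group $\Aut(Y)$ is finite, so we can choose generators $x,y,z,t$ of the anticanonical ring that are eigenvectors of $g$. Then $F=f+O(t)$ and $g=\mathrm{diag}(g_0,\lambda)$. Write $M_j=t^{l_j}b_j(x,y,z)$. The $b_j$ form a basis of the Jacobian ring $\C[x,y,z]/(\partial f)$ in degrees below $h$.

The coefficient of $t^l$ in $F$ is therefore a combination of the $b_j$ plus $\sum_vA_v\,\partial_vf$, where $v=x,y,z$. Projecting onto an eigenspace of $g$, we may assume that $t^lA_v$ transforms like $v$. The substitution $v\to v-t^lA_v$ then commutes with $g$. It removes the term $\sum_vA_v\,\partial_vf$ and changes only higher powers of $t$. Induction on $l$ gives \eqref{eq:normal}.

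\paragraph{The spectrum.} The weights add up to $h+1$ and $H^{2,0}(Y)=0$. The Griffiths--Steenbrink theorem \cite{Steenbrink} then says that $A\mapsto\mathrm{Res}(A\,\Omega/F^2)$ is an isomorphism from the degree $h-1$ part of $\C[x,y,z,t]/(\partial F)$ to $H^2_{\rm prim}(Y)=\fh$. Here $\Omega$ is the contraction of $dx\,dy\,dz\,dt$ with the Euler vector field.

The sequence $F_x,F_y,F_z,t$ is regular because $f$ has an isolated singularity. Hence $\C[x,y,z,t]/(F_x,F_y,F_z)$ is free over $\C[t]$, and its degree $h-1$ part has the basis $M_j/t$. The form $(M_j/t)\,\Omega/F^2$ has eigenvalue
\begin{equation}
\frac{\kappa\epsilon_j}{\lambda}\cdot\frac{\lambda\det g_0}{\kappa^2}=\zeta\epsilon_j\,.
\end{equation}
One relation remains, namely $F_t=\sum_j l_js_jM_j/t=0$. It is non-trivial for smooth $Y$, and it involves only terms with $\epsilon_j=1$. It removes one eigenvalue $\zeta$, which proves \eqref{eq:spec}.

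\paragraph{Smoothness.} The surfaces \eqref{eq:normal} miss the singular points of the ambient space, so it is enough to look for critical points of $F$ away from the origin. The point $(0,0,0,1)$ is critical unless $F$ contains $t^h$ or a monomial $vt^l$ with $v\in\{x,y,z\}$. This leaves finitely many $\lambda$ in each case.

If $t^h$ is allowed, then $f+t^h$ is smooth. If $vt^l$ is allowed and $f|_{v=0}$ has no repeated factor, then $f+vt^l$ is smooth. Indeed, a critical point must have $t\neq0$, hence $v=0$ and $f_v\neq0$, and it would give a non-zero critical point of $f|_{v=0}$.

Inspection of table \ref{tab:forms} shows that the only values not decided by these tests are
\begin{equation}
\text{6a: }\lambda=1,\pm i\,;\quad \text{6c, 7a: }\lambda^6=1\,;\quad\text{6d: }\lambda=-1\,;\quad\text{7c: }\lambda=\omega,\omega^2\,;\quad\text{8a: }\lambda=1\,.
\end{equation}
In all but two of these, every member of the family has the form $F=vA+v'^2B$ for two of the coordinates $v,v'$. It is then singular at $v=v'=A=0$. The pairs $(v,v')$ are:
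\begin{itemize}
\item $(x,y)$ for 6a and 8a at $\lambda=1$, for 6c at $\lambda=\pm\omega$, and for 7a at $\lambda^3=1$;
\item $(z,x)$ for 6a at $\lambda=i$, for 6c at $\lambda=\pm\omega^2$, and for 6d at $\lambda=-1$;
\item $(y,z)$ for 6c at $\lambda=\pm1$;
\item $(z,y)$ for 7a at $\lambda^3=-1$ and for 7c at $\lambda=\omega$.
\end{itemize}

The two remaining families have smooth members. For 6a at $\lambda=-i$, take $F=x^3+xz^2+z(t^2-y^2)+xyt$. A critical point with $x=z=0$ or $y=t=0$ is the origin. Otherwise $F_y=F_t=0$ gives $z=\pm ix/2$ and $y=\mp it$. Then $F_z=0$ gives $yt=-x^2/2$, so that $F_x=9x^2/4\neq0$.

For 7c at $\lambda=\omega^2$, take $F=z^4+z(x^3+t^3)+x^2t^2-y^2$. A critical point with $xt=0$ is the origin. Otherwise $F_x=F_t=0$ gives $x^3=t^3$ and $27z^3=-8t^3$, so that $F_z=22t^3/27\neq0$.

The surviving values of $\lambda$ are those of table \ref{tab:E}, and the polynomials listed there follow from \eqref{eq:spec}.

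\section{The remaining defects of $\widehat D_4$}\label{app:D4}

The elements of $W(F_4)$ with image of order three in $W(F_4)/W(D_4)=S_3$ form seven conjugacy classes, distinguished by their characteristic polynomials \cite{Carter}. Up to $w\to-w$ these are $\Phi_1^2\Phi_3$, $\Phi_1\Phi_2\Phi_3$, $\Phi_3^2$ and $\Phi_{12}$. Up to inversion we may take $\bar\zeta\in\{i,\omega,-\omega\}$.

Let $\alpha$ be the central simple root and $\beta_j$, $j\in\Z_3$, the outer ones. Put $c=\chi(\alpha)$ and $u_j=\chi(\beta_j)$. Regularity means that none of
\begin{equation}\label{eq:D4roots}
c\,,\quad u_j\,,\quad c+u_j\,,\quad c+u_j+u_{j+1}\,,\quad c+\textstyle\sum u_j\,,\quad 2c+\sum u_j
\end{equation}
vanishes. We treat the four classes in turn.

\begin{itemize}
\item $\Phi_1^2\Phi_3$. Here $w$ is the diagram automorphism $\sigma$, so $\bar\zeta c=c$ and $u_{j+1}=\bar\zeta u_j$. For $\bar\zeta=-\omega$ we get $c=0$. For $\bar\zeta=i$, non-zero $c$ and $u_1$ must both equal $\frac{1+i}2$, and then $c+u_1=0$. For $\bar\zeta=\omega$, the choice $c=\frac{1-\omega}3$ with generic $u_1$ is regular.

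\item $\Phi_1\Phi_2\Phi_3$. Here $w=\sigma s_\alpha$, so $\bar\zeta c=-c$ and $u_{j+1}+c=\bar\zeta u_j$. For $\bar\zeta=\omega$ we get $c=0$. For $\bar\zeta=i$ take $c=\frac{1+i}2$ and $u_j=\frac12$. For $\bar\zeta=-\omega$ take $c=\frac{1-\omega}3$ and $u_j=c+\omega^j/2$. Both are regular by \eqref{eq:D4roots}.

\item $\Phi_3^2$. The image of $\chi$ is killed by $\Phi_3(\bar\zeta)$, which is a unit for $\bar\zeta=i$. For $\bar\zeta=\omega$, a generic $\Z[\omega]$-linear map $Q\cong\Z[\omega]^2\to E$ is regular. For $\bar\zeta=-\omega$, use $Q\to Q/2P\cong\mathbb F_4\cong E[2]$, whose kernel contains no root.

\item $\Phi_{12}$. Now $Q\cong\Z[x]/\Phi_{12}$. For $\bar\zeta=i$ use $Q/(w^2+1)Q\cong E[3]$, and for $\bar\zeta=\pm\omega$ use $Q/(w^3+1)Q\cong E[2]$. The maps $w^2+1$ and $w^3+1$ multiply squared lengths by 3 and 2, so neither kernel contains a root.
\end{itemize}

Rewriting these solutions with $(\zeta,w)\sim(-\zeta,-w)$ and inversion gives \eqref{eq:D4}.

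\section{Proof of the geometric criterion}\label{app:IR}

We must determine the set of eigenvectors of all the $w$ found in section \ref{sec:N2}. This set is $W'$-invariant, since conjugating a defect gives a defect.

\paragraph{Reduction to prime power order.} An eigenvector of $\mD$ is an eigenvector of its powers. Odd powers of a duality defect are duality defects, and powers of a triality defect with exponent prime to 3 are triality defects. We may therefore assume that the order of $w$ is a power of 2 for $q=4$. For $q=3$ we may assume that it is a power of 3 and that $\zeta=\omega^{\pm1}$.

If the eigenvalue $\eta$ is not $\pm1$, some power of $w$ multiplies $\mu$ by $e^{2\pi i/q}$. Then $\mu\in V(q)$. The value $\eta=-1$ can only occur for $q=4$.

\paragraph{All of $V(q)$ occurs.} Let $a(q)$ be the number of degrees of $W'$ divisible by $q$. Springer proved that $V(q)$ is the union of the $e^{2\pi i/q}$-eigenspaces of the elements of $W'$, and that the maximal ones have dimension $a(q)$ and are all conjugate \cite[Prop.~3.2 and Thm.~3.4]{Springer}. It is therefore enough to find one defect with $N=a(q)$ and $\zeta$ of order $q$. The values are
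\begin{center}
\begin{tabular}{ccccccc}
 & $A_{n-1}$ & $D_{n\geq5}$ & $D_4$ & $E_6$ & $E_7$ & $E_8$\\
\midrule
$a(4)$ & $\lfloor n/4\rfloor$ & $\lfloor n/2\rfloor$ & 2 & 2 & 2 & 4\\
$a(3)$ & $\lfloor n/3\rfloor$ & $\lfloor n/3\rfloor$ & 2 & 3 & 3 & 4
\end{tabular}
\end{center}
and each is attained in \eqref{eq:cycles}, \eqref{eq:D4}, table \ref{tab:D} or table \ref{tab:E}. It remains to show that the eigenvalues $\eta=\pm1$ give exactly table \ref{tab:IR}.

\paragraph{Classical types.} In type $A$, a vector with $\eta=1$ is an arbitrary constant on each cycle. A cycle of length $l$ thus contributes $(z-t)^l$ to $\Pi$, and \eqref{eq:cycles} gives $G^4H_1^2H_2$ and $G^3H_3$. For $\eta=-1$, cycles of length 4, 2 and 1 contribute $(z^2-t^2)^2$, $z^2-t^2$ and $z$. This gives the other entry.

In type $D$ we have $-1\in W'$, so $\eta=-1$ reduces to $\eta=1$ through $(\zeta,w)\sim(-\zeta,-w)$. A factor $x^l-1$ contributes $(z-t^2)^l$ with $t$ arbitrary, and a factor $x^l+1$ contributes $z^l$. The three rows of table \ref{tab:D} then give $G^3H_2$, $z^{2a}H_1^2H_2$ and $G^4H_1z^c$. In \eqref{eq:D4} the only elements of prime power order are $\Phi_3^2$, which fixes no vector, and the diagram automorphism.

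In both types $\Pi$ determines $\mu$ up to $W'$, so these conditions are also sufficient.

\paragraph{Exceptional types, $\eta=1$.} The stabilizer of a vector in $W$ is generated by the reflections it contains. It follows that $w$ lies in the Weyl group of the parabolic subsystem $R_w$, that it fixes no vector in the span of $R_w$, and that $w\mu=\mu$ if and only if $R_w\subseteq R_\mu$.

The type of $R_w$ is found by deleting the factors $\Phi_1$ from the polynomial of $w$. An element without fixed vectors has polynomial $(x^{l+1}-1)/(x-1)$ in $A_l$, and a product of an even number of factors $x^{l'}+1$ in $D_l$. Those of $E_6$ and $E_7$ are tabulated in \cite{Carter}. Comparing with the subdiagrams of $E_r$ leaves one possibility in each row, which is the last column of table \ref{tab:E}.

The minimal entries of that column for duality are $D_4$ and $A_3+A_1$ in $E_6$, $D_4$ in $E_7$, and $D_4+A_1$ in $E_8$. For triality they are $A_2$ in $E_6$, and $2A_2$ in $E_7$ and $E_8$. Parabolic subsystems of $E_r$ of the same type are conjugate, except for $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$ \cite{BC}. None of these exceptions occurs, so the conditions $R_\mu\supseteq L$ are necessary and sufficient.

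\paragraph{Exceptional types, $\eta=-1$.} For $E_7$ and $E_8$ we have $-1\in W$, so nothing new appears. For $E_6$ two rows contribute. If $R_w=D_5$, then $w$ consists of a negative 4-cycle and a negative 1-cycle. Its $(-1)$-eigenvector is orthogonal to a $D_4$, a case already covered.

If $R_w=A_3+A_1$, let $\beta$ be the root of $A_1$. The roots orthogonal to $\beta$ form an $A_5$, which contains the $A_3$. The $(-1)$-eigenspace is the plane $U$ spanned by $\beta$ and the vector $(1,-1,1,-1,0,0)$ of this $A_5$. It is orthogonal to a $3A_1$, and the odd invariants vanish on it. So $U$ is contained in
\begin{equation}
Z=\{\mu:\ I_5=I_9=0\,,\ R_\mu\supseteq3A_1\}\,.
\end{equation}

We claim that $Z=W\cdot U$. By Springer's theorem with $q=2$, the locus $I_5=I_9=0$ is the Weyl orbit of the subspace fixed by the diagram automorphism. A copy of $W(F_4)$ in $W$ acts on this subspace. Using it, we may assume that $R_\mu$ is generated by the simple roots lying over a subset of the nodes of the folded $F_4$ diagram.

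A single node or an adjacent pair gives $A_1$, $2A_1$, $A_2$, $A_3$ or $2A_2$, none of which contains $3A_1$. So for $\mu\in Z$ the subset contains two non-adjacent nodes. The three such pairs all unfold to $3A_1$, and they generate conjugate subgroups of $W(F_4)$. Hence $Z$ is the Weyl orbit of a single plane. Since $U\subseteq Z$ is a plane, $Z=W\cdot U$. This is the last entry of table \ref{tab:IR}, and the proof is complete.

\end{document}
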